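\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Generic curves and abelian torsors]{The period and index of generic curves and abelian torsors in a Severi--Brauer variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Period-index problem; abelian varieties; Severi--Brauer varieties}
\subjclass[2020]{14K15; 14H45; 14C25; 16K20}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SB}{\mathbf{SB}}
\newcommand{\PIC}{\mathbf{Pic}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
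\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
We determine the period and index of the generic nonspecial curve, of any degree and positive genus, in any Severi--Brauer variety over any field. We also treat torsors under a generic abelian variety of dimension $g$ with an ample line bundle of Euler characteristic $N$. For the generic Severi--Brauer variety of degree $N>g$ and exponent $m$, the generic torsor has index $N\gcd(N,g!\,m^g)$. A similar formula holds for arbitrary Severi--Brauer varieties when $g\leq 4$, and fails when $g=5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The period $P$ and the index $I$ of a torsor under an abelian variety of dimension $g$ satisfy $P\mid I\mid P^{2g}$. This goes back to Lang and Tate \cite{LT}, whose examples over iterated Laurent series fields show that the exponent $2g$ is needed. For curves, Lichtenbaum \cite{Lic} traced the gap between $P$ and $I$ to the Brauer group. In the form given to this idea by O'Neil \cite{ON}, and by Clark \cite{Cla} in higher dimension, a torsor maps to a Severi--Brauer variety whose Brauer class yields an upper bound for $I$. For instance, if this class vanishes and the map induces $n$ times a principal polarization, then $I$ divides $g!\,n^g$.

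Mackall \cite[Theorem 3.6]{Mac} proved that in genus one the upper bound is attained generically. He showed that the generic geometrically elliptic normal curve, in the generic Severi--Brauer variety of degree $n\geq 3$ and exponent $m$, has period $n$ and index $nm$. His theorem assumes that $1<m\mid n\mid m^\infty$ and that the base field is infinite, of characteristic not dividing $n$. The curve lives over the function field of a Hilbert scheme. Such an extension can't be avoided in general, by work of Reichstein and Scavia \cite{RS}, although Antieau, Auel, and Scavia \cite{AAS} have shown that over a number field this Hilbert scheme has a rational point.

Here we remove all of these assumptions, including that the Severi--Brauer variety is generic, and we let the degree and genus vary. If $X$ is any Severi--Brauer variety of exponent $m$, over any field, then the generic nonspecial curve $C$ of degree $d$ and genus $g\geq 1$ in $X$ has
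\[\per(C)=\gcd(2g-2,d),\qquad \ind(C)=\gcd\big(2g-2,\ dm,\ d(d+1-g)\big)\]
(Theorem \ref{thm: curves}). In genus one these numbers are $d$ and $d\gcd(d,m)$, and they don't change if the Jacobian is prescribed (Corollary \ref{cor: ell}).

Our main result, Theorem \ref{thm: main}, extends Mackall's theorem to abelian varieties of every dimension $g$, in every characteristic. Take a generic abelian variety with an ample line bundle of type $(d_1,\dots,d_g)$, put $N=d_1\cdots d_g$, and let $Y$ be its generic torsor for $X$ (Definition \ref{def: torsor}), where $\dim(X)\geq g$. The period of $Y$ is $d_g$. If $X$ is generic of degree $N$ and exponent $m$, then
\[\ind(Y)=N\gcd(N,\ g!\,m^g).\]
In particular, the factor $g!$ can't be removed from the bound $g!\,n^g$ above. For an arbitrary $X$ and $g\leq 4$ the same formula holds, with $m^g$ replaced by the least positive degree of a cycle of codimension $g$ on $X$. This is false for $g=5$ (Example \ref{exmp: five}). For the Jacobian of the generic pointed curve we give a longer formula that is valid for every $X$ and every $g$. For other generic abelian varieties, when $g\geq 5$ and $X$ is arbitrary, we determine the index at the primes $p\geq g/2$ and only bound it at smaller primes.

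The proof in \cite{Mac} specializes the generic curve to examples whose index is already known. We compute the index directly. The total space of the versal family of torsors has a second projection, to the dual abelian variety $B^\vee$, which makes it an open subset of a Severi--Brauer scheme. In Section \ref{sec: maps} this is used to express the index through cycles on $B^\vee\times X$. In Section \ref{sec: torsors} we control those cycles by degenerating to a product of elliptic curves. Curves are treated in Section \ref{sec: curves}, where for $g\geq 3$ we rely on Schr\"oer's strong Franchetta theorem \cite{Sch}. The appendix checks that the expected families of abelian varieties are generic in the sense that we need.\\

\noindent\textbf{Notation}.
\begin{itemize}[leftmargin=*]
\item A bar denotes base change to an algebraic closure, and $\PP(U)$ is the space of lines in $U$. A line bundle and its first Chern class share a symbol.
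\item For a Severi--Brauer variety $X=\SB(A)$, the hyperplane class of $\ol X$ is $h$. For $0\leq i\leq\dim(X)$, we let $e_i(X)$ be the positive integer such that $e_i(X)h^i$ generates the image of $\CH^i(X)\to\CH^i(\ol X)$. Thus $e_0(X)=1$ and $e_1(X)=\exp(A)$.\\
\end{itemize}

\noindent\textbf{Conventions}.
\begin{itemize}[leftmargin=*]
\item The degree and exponent of $\SB(A)$ are those of $A$.
\item The index of a variety is the gcd of the degrees of its closed points.
\item The period of a torsor under an abelian variety is the order of its class in the Weil--Ch\^atelet group. The period of a curve $C$ is that of $\PIC^1_C$.
\end{itemize}

\section{Twisted spaces of maps}\label{sec: maps}

Let $B$ be an abelian variety of dimension $g\geq 1$ over a field $F$ and let $L$ be an ample line bundle on $B$. Put $W=\HH^0(B,L)$ and $N=\dim(W)$. Let $\lambda:B\to B^\vee$ be the polarization defined by $L$, and let $G$ be its scheme-theoretic kernel. We recall from \cite[\S16, \S23]{Mum} that $\deg(L^g)=g!\,N$ and $\deg(\lambda)=N^2$. The theta group of $L$ is a central extension of $G$ by $\mathbb{G}_m$ with nondegenerate commutator pairing. It acts on $L$, lifting the action of $G$ on $B$ by translation, and hence it acts on $W$. In both cases $\mathbb{G}_m$ acts with weight one.

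Let $X$ be a Severi--Brauer variety of degree $r$ over $F$. It is the twist of $\PP(U)$, with $U=F^r$, by a $\mathrm{PGL}(U)$-torsor $\tau$. Let $M$ be the twist of $\PP(W\otimes U)$ by $\tau$. The action of $G$ on $\PP(W\otimes U)$ commutes with that of $\mathrm{PGL}(U)$, so $G$ acts on $M$.

A geometric point of $M$ is a nonzero linear map $\ol U^\vee\to\ol W$ up to scalars, and it defines a rational map $f:\ol B\dashrightarrow\ol X$. In these terms $(\gamma f)(b+\gamma)=f(b)$. Let $M^{emb}\subset M$ be the open subset where $U^\vee$ generates $L$ and $f$ is a closed immersion. Let $M^\circ\subset M$ be the open subset of points whose stabilizer group scheme is trivial.

\begin{lem}\label{lem: free}
We have $M^{emb}\subset M^\circ$. If $r\geq N$, then $M^\circ$ is nonempty.
\end{lem}

\begin{proof}
A translation that fixes a closed immersion is trivial. If $r\geq N$, choose a surjection $\ol U^\vee\to\ol W$. A point of $G$, with values in any scheme, that fixes it up to scalars lifts locally to a point of the theta group acting on $W$ by a scalar. It therefore lies in the kernel of the commutator pairing, which is trivial.
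\end{proof}

\begin{defn}\label{def: torsor}
Suppose that $M^\circ\neq\emptyset$. The quotient for the diagonal action
\[\mathcal{Y}=(M^\circ\times B)/G\longrightarrow V=M^\circ/G\]
is a $B$-torsor over $V$. Its generic fiber $Y=Y(B,L,X)$, a torsor over $K=F(V)$, is the \textit{generic torsor of $(B,L)$ for $X$}.
\end{defn}

The variety $V$ is smooth and geometrically integral because $M^\circ\to V$ is faithfully flat. To compare $Y$ with the other fibers we use specialization, in the manner of \cite[Example 3.5]{Mac}.

\begin{rmk}\label{rmk: spec}
Let $R$ be a regular local ring with regular system of parameters $x_1,\dots,x_s$. The discrete valuation rings $(R/(x_1,\dots,x_{i-1}))_{(x_i)}$ form a chain leading from the fraction field of $R$ to its residue field. For a smooth and proper $R$-scheme, this chain gives a specialization map from the Chow groups of the generic fiber to those of the closed fiber. The map preserves degrees, and it is compatible with $\ell$-adic cycle classes and the smooth and proper base change isomorphism \cite[\S20.3]{Ful}. Rational points specialize too, by the valuative criterion. So, in a smooth and proper family of curves or abelian torsors over a smooth variety, the period and index of any fiber divide those of the generic fiber.
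\end{rmk}

\begin{rmk}\label{rmk: versal}
Evaluation $M^{emb}\times B\to X$ is $G$-invariant. By descent it embeds each fiber of $\mathcal{Y}$ over $M^{emb}/G$ in the corresponding base extension of $X$. In particular $Y\subset X_K$ if $M^{emb}\neq\emptyset$, for example if $L$ is very ample and $r\geq N$.

Conversely, let $F'/F$ be a field extension and let $Y'\subset X_{F'}$ be a $B$-torsor whose hyperplane class induces the polarization $\lambda$. The points $y$ of $Y'$ such that $f_y:b\mapsto y+b$ pulls $\OO(1)$ back to $L$ form a $G$-torsor $T$, where $\gamma$ acts by $y\mapsto y-\gamma$. The map $y\mapsto f_y$ from $T$ to $M^{emb}$ is equivariant. It defines an $F'$-point of $V$ with fiber $(T\times B)/G\cong Y'$. Hence $\mathcal{Y}$ is versal for such torsors, and $\ind(Y')$ divides $\ind(Y)$.

For $g=1$ and $r=N$ this description is known: compare the Brauer--Severi diagrams of \cite[\S1.3]{CFOSS} and the homogeneous spaces of \cite[\S2]{AAS}. For its cohomological form in any dimension see \cite[\S5]{Cla}.
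\end{rmk}

\begin{prop}\label{prop: per}
The period of $Y$ is the exponent of the group scheme $G$.
\end{prop}

\begin{proof}
For $t\geq 1$, the class $t[Y]$ is represented by the generic fiber of $(M^\circ\times B)/G$, where $\gamma$ now acts on $B$ by translation by $t\gamma$. This class is zero if and only if there is a morphism to $B$, from a nonempty $G$-stable open subset of $M^\circ$, which is equivariant for the new action. Since $\ol M$ is a projective space, every rational map from $M$ to $B$ is constant. A constant map is equivariant exactly when $t$ kills $G$.
\end{proof}

Assume now that $\dim(X)\geq g$. For $\beta\in\CH^g(B^\vee\times X)$ write
\begin{equation}\label{eq: comp}
\ol\beta=\sum_{i=0}^g z_i\times h^i,\qquad z_i\in\CH_i(\ol B^\vee),
\end{equation}
and set
\[\Phi(\beta)=\sum_{i=0}^g\deg(\lambda^*z_i\cdot L^i).\]

\begin{prop}\label{prop: ind}
The image of $\Phi:\CH^g(B^\vee\times X)\to\ZZ$ is $\ind(Y)\ZZ$.
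\end{prop}

\begin{proof}
The center of the theta group acts trivially on $W\otimes L^{-1}$. This bundle is therefore $G$-equivariant, and it descends along $\lambda$ to a vector bundle $\mathcal{E}$ on $B^\vee$. There is an equivariant identification
\[\PP(W\otimes U)\times B=\PP(W\otimes L^{-1}\otimes U).\]
Hence $Z=(M\times B)/G$ is the twist by $\tau$ of the projective bundle $\PP(\mathcal{E}\otimes U)$ over $B^\vee$. It is smooth and projective, and it contains $\mathcal{Y}$ as an open subset. Let $q:M\times B\to Z$ be the quotient map and let $\zeta$ be the relative hyperplane class on $\ol Z$. The identification above shows that $q^*\zeta$ is the class of $\OO(1)\boxtimes L$.

Fix a geometric point $f$ of $M$ and let $\iota:\ol B\to\ol Z$ be the map $b\mapsto q(f,b)$. It lifts $\lambda$, and $\iota^*\zeta=L$. Restriction $\CH^g(Z)\to\CH_0(Y)$ is surjective, as one sees by taking closures. For $\sigma\in\CH^g(Z)$, the degree of $\sigma|_Y$ can be computed over $F(M)$. So it equals the degree of $q^*\sigma$ on the generic fiber of $M\times B\to M$, and hence on the fiber over $f$. This gives
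\begin{equation}\label{eq: first}
\ind(Y)\ZZ=\{\deg(\iota^*\ol\sigma):\sigma\in\CH^g(Z)\}.
\end{equation}

Next consider the projections
\[\pi_1:Z\times X\to Z,\qquad \pi_2:Z\times X\to B^\vee\times X.\]
The bundles $U\otimes\OO(1)$ on $\PP(\mathcal{E}\otimes U)$ and $\mathcal{E}\boxtimes(U\otimes\OO(1))$ on $B^\vee\times\PP(U)$ are $\mathrm{PGL}(U)$-equivariant, so they can be twisted by $\tau$. The projective bundles of their twists are $\pi_1$ and $\pi_2$. The relative hyperplane classes are $-\xi$ and $\xi$ respectively, where $\xi$ is the class of the twist of $\OO(1)\boxtimes\OO(-1)$; thus $\ol\xi=\zeta-h$. By the projective bundle formula, both $\CH(Z)$ and $\CH(B^\vee\times X)$ surject onto $\CH(Z\times X)/(\xi)$.

Let $\rho$ be the graded ring homomorphism
\[\CH(Z\times X)\xrightarrow{(\iota\times 1)^*}\CH(\ol B\times\ol X)=\CH(\ol B)[h]/(h^r)\xrightarrow{h\mapsto L}\CH(\ol B).\]
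The second arrow is well defined since $r>g$. As $\rho(\xi)=0$, the maps $\rho\pi_1^*$ and $\rho\pi_2^*$ have the same image. Finally $\rho\pi_1^*\sigma=\iota^*\ol\sigma$ and $\deg(\rho\pi_2^*\beta)=\Phi(\beta)$, so the claim follows from \eqref{eq: first}.
\end{proof}

\section{Generic abelian torsors}\label{sec: torsors}

Fix a field $k$ and a sequence $D=(d_1,\dots,d_g)$ of positive integers with $d_1\mid\cdots\mid d_g$.

\begin{defn}\label{def: generic}
A pair $(B,L)$ as in Section \ref{sec: maps}, over an extension $F$ of $k$, is \textit{generic of type $D$ over $k$} if the following hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item There is a regular local $k$-algebra $R$, with fraction field $F$ and residue field $k$, over which $(B,L)$ extends to an abelian scheme with a line bundle. The closed fiber is $(E_1\times\cdots\times E_g,L_1\boxtimes\cdots\boxtimes L_g)$, where the $E_i$ are elliptic curves and $\deg(L_i)=d_i$.
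\item For some prime $\ell\neq\mathrm{char}(k)$ and all $j$, every algebraic class in $\HH^{2j}(\ol B,\mathbb{Q}_\ell(j))$ is a multiple of $L^j$.
\item The exponent of $G$ is $d_g$.
\end{enumerate}
\end{defn}

By (G1) we have $N=d_1\cdots d_g$, and $L$ is very ample if $d_1\geq 3$.

\begin{exmp}\label{exmp: pairs}
The following pairs are generic over $k$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every elliptic curve over $k$ with a line bundle of degree $d>0$. Here $R=k$ and $D=(d)$.
\item For every $D$, the generic member of a family with $g(g+1)/2$ moduli, constructed in Lemma \ref{lem: moduli}.
\item The pair $(B,\OO(n\Theta))$, where $B$ is the Jacobian of the generic pointed curve of genus $g$ and $\Theta$ is its theta divisor, see Lemma \ref{lem: jac}. Here $D=(n,\dots,n)$.
\end{enumerate}
The bundle $L$ is part of the data. We don't consider polarizations that fail to come from a line bundle on $B$.
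\end{exmp}

\begin{exmp}\label{exmp: gensb}
We recall the generic Severi--Brauer variety used in \cite[Example 3.5]{Mac}. Let $m\mid r$. Over any field $k_0$, embed $\Gamma=\mathrm{SL}_r/\mu_m$ in some $\mathrm{GL}_s$, and let $P\subset\Gamma$ be the stabilizer of a point of $\PP^{r-1}$. Then $X^{gen}_{r,m}$ is the generic fiber of $\mathrm{GL}_s/P\to\mathrm{GL}_s/\Gamma$. It is defined over $k_0(\mathrm{GL}_s/\Gamma)$, and it has degree $r$ and exponent $m$ (the latter by Lemma \ref{lem: gensb}).
\end{exmp}

\begin{thm}\label{thm: main}
Let $X$ be a Severi--Brauer variety over $k$ with $\dim(X)\geq g$, and let $(B,L)$ be generic of type $D$ over $k$. Assume that $Y=Y(B,L,X_F)$ is defined, as it is whenever $X$ has degree at least $N$. Put
\[\nu_i=e_i(X)\,\frac{g!}{(g-i)!}\,d_{i+1}\cdots d_g\qquad(0\leq i\leq g).\]
Then $\per(Y)=d_g$ and
\begin{equation}\label{eq: bounds}
N\gcd(\nu_0,\dots,\nu_g)\ \mid\ \ind(Y)\ \mid\ N\gcd\big(N,\ g!\,e_g(X)\big).
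\end{equation}
Moreover:
\begin{enumerate}[leftmargin=*]
\item\label{it: gen} if $k=k_0(\mathrm{GL}_s/\Gamma)$ and $X=X^{gen}_{r,m}$ with $N\mid r$, then
\[\ind(Y)=N\gcd(N,\ g!\,m^g);\]
\item\label{it: any} for every $X$, the two bounds in \eqref{eq: bounds} have the same $p$-adic valuation at each prime $p\geq g/2$, so that for $g\leq 4$ we have
\[\ind(Y)=N\gcd\big(N,\ g!\,e_g(X)\big);\]
\item\label{it: jac} for every $X$ and $g$, if $(B,L)$ is the Jacobian pair of Example \ref{exmp: pairs}\emph{(c)}, then $\ind(Y)=N\gcd(\nu_0,\dots,\nu_g)$.
\end{enumerate}
\end{thm}

\begin{rmk}
For $D=(n,\dots,n)$ and $m\mid n$, part (\ref{it: gen}) gives period $n$ and index $(nm)^g\gcd(g!,(n/m)^g)$. If $m=1$ then $X$ is a projective space, and if also $g!\mid n^g$ then the index is exactly $g!\,n^g$. If $m=n$ the index is $n^{2g}$. At primes $p>g$, Lemma \ref{lem: ktheory} computes the number $e_g(X)$ in part (\ref{it: any}) from the indices of the tensor powers of the algebra.
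\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The period is given by Proposition \ref{prop: per} and (G3). For the index we use Proposition \ref{prop: ind}. Choose $x_i\in\CH^i(X)$ with $\ol x_i=e_i(X)h^i$. Then
\[\Phi([0]\times[X])=N^2=N\nu_0,\qquad \Phi([B^\vee]\times x_g)=g!\,Ne_g(X)=N\nu_g.\]
This proves the upper bound in \eqref{eq: bounds}. The lower bound follows from Lemma \ref{lem: div} below. In the rest of the proof we write $j=g-i$. When a prime $p$ is fixed, $v$ is the $p$-adic valuation and $a_l=v(d_l)$, so $a_1\leq\cdots\leq a_g$. Recall that $i!$ divides $g!/j!$, and that $v(j!)\leq j-1$ for $j\geq 1$.

We prove (\ref{it: gen}). Put $c=\gcd(N,g!\,m^g)$. Since $e_g(X)$ divides $m^g$, the index divides $Nc$. It remains to show that $c\mid\nu_i$ for $1\leq i\leq g$. By Lemma \ref{lem: gensb}, the number $e_i(X)$ is the gcd of the products
\[\mu=m^{u_0}\binom{r}{u_1}\cdots\binom{r}{u_t},\qquad u_0+\cdots+u_t=i,\]
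with $u_0\geq 0$ and $u_1,\dots,u_t\geq 1$. So we must show that $c$ divides $w=\mu\,(g!/j!)\,d_{i+1}\cdots d_g$ for each such $\mu$.

If $t\geq 1$, then $u_1$ divides $g!/j!$ and $u_1\binom{r}{u_1}=r\binom{r-1}{u_1-1}$, so $N\mid w$. Suppose that $\mu=m^i$. Fix $p$ and put $b=v(m)$. If $a_i\leq b$, then $ib\geq a_1+\cdots+a_i$ and therefore $v(w)\geq v(N)$. If $a_i>b$, then
\[v(w)\geq ib+v(g!)-v(j!)+j(b+1)\geq v(g!\,m^g).\]
In both cases $v(w)\geq v(c)$, which proves (\ref{it: gen}).

For (\ref{it: any}), write $X=\SB(A)$ and fix $p\geq g/2$ and $0<i<g$. We must show that $v(\nu_i)\geq\min(v(\nu_0),v(\nu_g))$. Suppose that $v(\nu_i)<v(\nu_0)$. Then
\[v(i!\,e_i(X))<a_1+\cdots+a_i\leq ia_i.\]
By Lemma \ref{lem: ktheory} there is $t\geq 1$ with $v(t^i\ind(A^{\otimes t}))\leq v(i!\,e_i(X))$. In particular $v(t)\leq a_i-1$. The same lemma shows that $e_g(X)$ divides $t^g\ind(A^{\otimes t})$, so
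\[v(e_g(X))\leq v(e_i(X))+v(i!)+j(a_i-1).\]
Since $a_{i+1}+\cdots+a_g\geq ja_i$, we get
\[v(\nu_g)-v(\nu_i)\leq v(i!)+v(j!)-j.\]
Here $v(i!)\leq 1$ because $i\leq 2p-1$. So $v(\nu_g)\leq v(\nu_i)$, as required.

For (\ref{it: jac}), identify $B^\vee$ with $B$ by the principal polarization, so that $\lambda$ is multiplication by $n$. The marked point defines the Abel--Jacobi loci $W_i\subset B$ over $F$. By Poincar\'e's formula, valid in all characteristics \cite{Mat}, the locus $W_i$ is numerically equivalent to $\Theta^j/j!$. Multiplication by $n$ acts on $\HH^{2j}$ by $n^{2j}$, and so
\[\Phi([W_i]\times x_i)=e_i(X)\,n^{2j+i}\,\frac{g!}{j!}=N\nu_i.\]
Thus the lower bound in \eqref{eq: bounds} is attained.
\end{proof}

Three lemmas remain to be proved. The first reads off the divisibility of a cycle from a product of elliptic curves. It uses only intersection numbers to do so, and for this reason it applies to the characteristic of $k$ as it does to any other prime.

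\begin{lem}\label{lem: div}
In the setting of Theorem \ref{thm: main}, let $\beta\in\CH^g(B^\vee\times X_F)$ have components $z_i$ as in \eqref{eq: comp}. Then $N\nu_i$ divides $\deg(\lambda^*z_i\cdot L^i)$ for each $i$.
\end{lem}

\begin{proof}
Fix $i$ and put $j=g-i$. By (G2), there is $c\in\mathbb{Q}_\ell$ such that $\lambda^*z_i$ has cohomology class $cL^j/j!$. Hence
\[\deg(\lambda^*z_i\cdot L^i)=cN\,g!/j!.\]
We must show that $c$ is an integer divisible by $e_i(X)d'$, where $d'=d_{i+1}\cdots d_g$.

Let $(B_0,L_0)$ be the closed fiber in (G1). Identify each $E_l$ with its dual. Then $B_0^\vee=B_0$, and the polarization $\lambda_0$ is multiplication by $d_l$ on $E_l$. By Remark \ref{rmk: spec}, the class $\beta$ specializes to a class $\beta_0\in\CH^g(B_0\times X)$ over $k$. Let $z$ be the coefficient of $h^i$ in $\ol\beta_0$. Compatibility with cycle classes shows that $\lambda_0^*z$ has cohomology class $cL_0^j/j!$.

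Consider $B'=E_{i+1}\times\cdots\times E_g\subset B_0$. We have $\deg(L_0^j\cdot B')=j!\,d'$ and $\lambda_{0*}[B']=(d')^2[B']$. The projection formula gives
\[cd'=\deg(\lambda_0^*z\cdot B')=(d')^2\deg(z\cdot B').\]
So $c=d'\deg(z\cdot B')$. Finally, the pushforward of $\beta_0\cdot[B'\times X]$ to $X$ is an element of $\CH^i(X)$ that becomes $\deg(z\cdot B')h^i$ on $\ol X$. Therefore $e_i(X)$ divides $\deg(z\cdot B')$.
\end{proof}

The other two lemmas concern cycles on Severi--Brauer varieties and are essentially known. For the next one compare Karpenko's work \cite{Kar} on generically twisted flag varieties.

\begin{lem}\label{lem: gensb}
Let $T$ be a smooth $k_0$-variety. As an algebra over $\CH(T)$, the ring $\CH(T\times_{k_0}X^{gen}_{r,m})$ is generated by classes from $X^{gen}_{r,m}$ that become $mh$ and $\binom{r}{u}h^u$, for $1\leq u<r$, over an algebraic closure.
\end{lem}

\begin{proof}
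A Levi subgroup of $P$ is
\[P_0=\{(a,Q)\in\mathbb{G}_m\times\mathrm{GL}_{r-1}:a\det(Q)=1\}/\mu_m.\]
The map $(a,Q)\mapsto(a^m,a^{-1}Q)$ identifies $P_0$ with the kernel of the character $(b,Q')\mapsto b^{r/m}\det(Q')$ of $H=\mathbb{G}_m\times\mathrm{GL}_{r-1}$. So $H/P_0$ is open in a one-dimensional representation of $H$. Likewise $\mathrm{GL}_s$ is open in a representation of $P$, and $P/P_0$ is an affine space. Homotopy invariance and localization for equivariant Chow groups \cite{EG} now give surjections
\[\CH_H(T)\to\CH_{P_0}(T)\cong\CH_P(T)\to\CH(T\times\mathrm{GL}_s/P)\to\CH(T\times X^{gen}_{r,m}).\]
The first ring is generated over $\CH(T)$ by the Chern classes of the standard representations of the two factors of $H$. Restricted to $P_0$, these are the fibers of $\OO(-m)$ and of the tangent bundle at the point of $\PP^{r-1}$ fixed by $P$. Geometrically, their Chern classes become $-mh$ and $\binom{r}{u}h^u$.
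\end{proof}

\begin{lem}\label{lem: ktheory}
Let $X=\SB(A)$ and $1\leq i\leq\dim(X)$. Let $\kappa_i$ be the gcd of the numbers $t^i\ind(A^{\otimes t})$ for $t\geq 1$. Then $e_i(X)\mid\kappa_i\mid i!\,e_i(X)$.
\end{lem}

\begin{proof}
By Quillen's computation \cite[\S8.4]{Qui}, the image of $K_0(X)$ in $K_0(\ol X)$ is generated by the classes $\ind(A^{\otimes t})[\OO(-t)]$ with $t\geq 0$. So the homomorphism $i!\,\mathrm{ch}_i$ maps this image onto $\ZZ\kappa_ih^i$. Since $i!\,\mathrm{ch}_i$ is an integral polynomial in Chern classes, we get $e_i(X)\mid\kappa_i$. For a subvariety $S\subset X$ of codimension $i$ we have $i!\,\mathrm{ch}_i(\OO_{\ol S})=i!\deg(S)h^i$, and this gives $\kappa_i\mid i!\,e_i(X)$.
\end{proof}

By Example \ref{exmp: pairs}(a), the case $g=1$ of the theorem places no condition on the elliptic curve.

\begin{cor}\label{cor: ell}
Let $E$ be any elliptic curve over any field $k$, let $L$ be a line bundle of degree $d>0$ on $E$, and let $X/k$ be a Severi--Brauer variety of positive dimension and exponent $m$. Whenever it is defined, $Y(E,L,X)$ has period $d$ and index $d\gcd(d,m)$. \qed
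\end{cor}

\begin{exmp}\label{exmp: five}
The formula for $g\leq 4$ in Theorem \ref{thm: main}(\ref{it: any}) fails for $g=5$. Let $(B,\Theta)$ be generic of type $(1,1,1,1,1)$ and put $L=\Theta^{\otimes 2}$. Then $(B,L)$ is generic of type $(2,2,2,2,2)$ and $N=32$. Take $k$ to admit a central division algebra $Q$ of degree and exponent $4$, and let $X=\SB(M_8(Q))$.

The twisted linear subvariety $X'=\SB(M_7(Q))\subset X$ has codimension $4$. Its complement is a vector bundle over the threefold $\SB(Q)$, so $\CH^5(X\setminus X')=0$. Thus $\CH^1(X')\to\CH^5(X)$ is surjective and $e_5(X)=e_1(X')=4$. The upper bound in \eqref{eq: bounds} is then $32\gcd(32,480)=2^{10}$. However, identifying $B^\vee$ with $B$ by means of $\Theta$, we find
\[\Phi(\Theta\times[X'])=\deg\big(4\Theta\cdot(2\Theta)^4\big)=2^9\cdot 15.\]
So $\ind(Y)$ divides $2^9$.
\end{exmp}

\begin{rmk}
Away from the primes $p\leq g$, the abelian variety need not be generic. Let $B$ be any abelian variety over $k_0$ with a line bundle $\Theta$ defining a principal polarization. Let $n\geq 2$ be prime to $g!$, let $m\mid n$, and take $L=\Theta^{\otimes n}$ and $X=X^{gen}_{n^g,m}$. For $1\leq u\leq g$ the number $\binom{n^g}{u}$ is divisible by $n^g$. By Lemma \ref{lem: gensb} with $T=B^\vee$, the image of $\Phi$ is therefore generated by the numbers $m^in^{2g-i}\deg(z\cdot\Theta^i)$ with $z\in\CH_i(B)$. All of them are divisible by $(nm)^g$, and they include $n^{2g}$ and $g!\,(nm)^g$. Hence $Y$ has period $n$ and index $(nm)^g$.
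\end{rmk}

\section{Generic nonspecial curves}\label{sec: curves}

Let $X$ be a Severi--Brauer variety of degree $r$ and exponent $m$ over a field $k$. Inside the twisted Hilbert scheme $\mathbf{Hilb}^{\mathrm{tw}}_{dt+1-g}(X/k)$ of \cite[\S2]{Mac}, let $H_{d,g}(X)$ be the open subscheme of smooth, geometrically connected curves $C$ that are nonspecial, meaning that $\HH^1(\ol C,\OO(1))=0$.

The normal bundle of such a $\ol C$ is a quotient of $\OO(1)^{\oplus r}$, so its first cohomology vanishes and $H_{d,g}(X)$ is smooth. Over $\ol k$, the triples formed by a curve of genus $g$, a nonspecial line bundle of degree $d$, and $r$ sections make up an irreducible stack. The triples that define an embedding form an open substack, which surjects onto $H_{d,g}(\ol X)$. So $H_{d,g}(X)$ is geometrically integral when it is nonempty, as it is if $\dim(X)\geq 3$ and $d\geq g+3$. We write $C_{d,g}(X)$ for the curve over its generic point.

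\begin{thm}\label{thm: curves}
Let $g\geq 1$ and suppose that $H_{d,g}(X)\neq\emptyset$. Then
\begin{align*}
\per(C_{d,g}(X))&=\gcd(2g-2,\ d),\\
\ind(C_{d,g}(X))&=\gcd\big(2g-2,\ dm,\ d(d+1-g)\big).
\end{align*}
In particular, in every Severi--Brauer variety of degree $n\geq 3$ and exponent $m$, over every field, the generic geometrically elliptic normal curve has period $n$ and index $nm$.
\end{thm}

\begin{rmk}
Mackall's curve $C^{gen}_{n,m}$ is $C_{n,1}(X^{gen}_{n,m})$. For $g\geq 2$, let $P,I$ be any positive integers with $P\mid I\mid\gcd(2g-2,P(P+1-g))$. These are Lichtenbaum's necessary conditions \cite[Theorem 8]{Lic} on the period and index. The theorem realizes $(P,I)$ on taking $m=I/P$ and a large $d\equiv P\pmod{2g-2}$. For constructions over number fields see \cite{Sha}.
\end{rmk}

For a smooth, proper, geometrically integral variety $T$ over a field $K$ we use the exact sequence
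\[0\to\Pic(T)\to\PIC_T(K)\xrightarrow{\delta}\Br(K).\]
If $\xi\in\PIC_T(K)$ is geometrically effective, then its complete linear system is a Severi--Brauer variety, of class $\delta(\xi)$ with a suitable sign convention. The map $\delta$ is zero if $T(K)\neq\emptyset$. We put $\alpha=\delta(\OO_{\ol X}(1))\in\Br(k)$, a class of order $m$.

\begin{proof}[Proof of Theorem \ref{thm: curves}]
The curve $C_{d,g}(X)$ carries the canonical bundle $\omega$, and the rational divisor class $\OO(1)$ of degree $d$. The obstruction of the latter is the restriction of $\alpha$. It is killed by $m$, and also by $d+1-g$ since the linear system of $\OO(1)$ has dimension $d-g$. So the period and index divide the stated numbers. By Remark \ref{rmk: spec}, it is enough to find one point of $H_{d,g}(X)$, over some field $K$, whose curve attains these bounds.

Suppose that $g=1$. As $H_{d,1}(X)$ is nonempty, either $d\geq 3$ and $\dim(X)\geq 3$, or $d=3$ and $\dim(X)=2$. In both cases $M^{emb}\neq\emptyset$ for any elliptic curve $E/k$ and any $L$ of degree $d$. By Remark \ref{rmk: versal} and Corollary \ref{cor: ell}, the curve $Y(E,L,X)\subset X_K$ is as required.

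Suppose that $g\geq 2$, and let $C/F$ be the curve of Lemma \ref{lem: franchetta} below. Put $T=\PIC^d_C$ and $F_1=F(T)$. Let $\xi\in T(F_1)$ be the tautological point and put $\beta=\delta(\xi)$. Let $M$ be the linear system of $\xi\boxtimes\OO(1)$ on $C_{F_1}\times X^\vee$, where $X^\vee$ is the dual of $X$. It is a Severi--Brauer variety over $F_1$ of class $\beta-\alpha$, and its geometric points are the $r$-tuples of sections of $\xi$ up to scalars. The curve and the line bundle are generic, so the generic point of $M$ is an embedding $C_K\to X_K$ over $K=F_1(M)$. This is a $K$-point of $H_{d,g}(X)$, and $\alpha_K=\beta_K$.

A rational map from $M$ to an abelian torsor is constant, so $\PIC_C(K)=\PIC_C(F_1)$. An element of this group is a rational map from $T$ to $\PIC_C$, and hence a morphism. By Lemma \ref{lem: franchetta} it differs from an integer multiple of $\xi$ by a constant, and the constant is a multiple of $\omega$. Therefore $\PIC_C(K)=\ZZ\xi\oplus\ZZ\omega$. It follows that
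\[\per(C_K)=\gcd(2g-2,d),\qquad\ind(C_K)=\gcd(2g-2,dt),\]
where $t$ is the order of $\alpha_K$.

By Amitsur's theorem \cite{Ami}, the kernel of $\Br(F_1)\to\Br(K)$ is generated by $\alpha-\beta$. So $t\alpha=s(\alpha-\beta)$ in $\Br(F_1)$ for some integer $s$. The class $\beta$ vanishes over $F_1(C)$, and hence so does $(t-s)\alpha$. Now $F_1(C)$ is the function field of the smooth variety $T_{F(C)}$, which has a rational point. Together with Lemma \ref{lem: franchetta}, this shows that $\Br(k)\to\Br(F_1(C))$ is injective. Thus $m\mid t-s$, and then $s\beta=0$. By Lemma \ref{lem: poincare}, the number $\gcd(2g-2,d+1-g)$ divides $s$. So $\gcd(m,2g-2,d+1-g)$ divides $t$, and $\ind(C_K)$ is a multiple of $\gcd(2g-2,dm,d(d+1-g))$.
\end{proof}

We now supply the two facts about the generic curve that were used above.

\begin{lem}\label{lem: franchetta}
For $g\geq 2$ there is a curve $C$ over an extension $F/k$, lying over the generic point of the moduli space $M_g$, such that $\PIC_C(F)=\ZZ\omega$, the Jacobian $J$ has $\mathrm{End}(\ol J)=\ZZ$, and $\Br(k)\to\Br(F(C))$ is injective.
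\end{lem}

\begin{proof}
The geometric $\ell$-adic monodromy of the universal curve is $\mathrm{Sp}_{2g}(\ZZ_\ell)$ by \cite[\S5]{DM}. So $\mathrm{End}(\ol J)=\ZZ$ for any curve over the generic point of $M_g$.

For $g\geq 3$ take the generic curve over $F=k(M_g)$. The equality $\PIC_C(F)=\ZZ\omega$ holds over any $k$ by \cite[Theorem 5.1]{Sch}. The field $F(C)=k(M_{g,1})$ is contained in the fraction field of the regular local ring $R$ of Lemma \ref{lem: jac}. As $R$ has residue field $k$, both maps $\Br(k)\to\Br(R)\to\Br(\mathrm{Frac}(R))$ are injective.

For $g=2$ consider the curves $y^2+a(x)y=b(x)$ in the total space $S$ of $\OO_{\PP^1}(3)$, where $a$ and $b$ are binary forms of degrees $3$ and $6$. This family over $\mathbb{A}^{11}$ dominates $M_2$. Let $C$ be its generic member. Then $F(C)$ is purely transcendental over $k$, which gives the injectivity. The triples formed by a member of the family and two points $p_1,p_2$ on it with $x(p_1)\neq x(p_2)$ make up an affine space bundle over an open subset of $S\times S$. Its Picard group is generated by the two pullbacks of $\OO_{\PP^1}(1)$. So $\Pic(C_{F(C)})$ is generated by $\omega$, the tautological point $p_1$, and its hyperelliptic conjugate $\omega-p_1$. An element of $\PIC_C(F)$ thus has the form $u\omega+u'p_1$ over $F(C)$. It doesn't depend on $p_1$, so $u'=0$.
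\end{proof}

In characteristic zero the next lemma is due to Mestrano and Ramanan \cite{MR} for $s=1$, and to Melo and Viviani \cite{MV} in general. We give a proof that works over any field.

\begin{lem}\label{lem: poincare}
With $C$ and $\beta$ as above, if $s\beta=0$ in $\Br(F_1)$ then $\gcd(2g-2,d+1-g)$ divides $s$.
\end{lem}

\begin{proof}
The class $s\xi$ is represented by a line bundle on $C_{F_1}$, which extends to a line bundle $\mathcal{N}$ on $C\times T$. Sending $c$ to $\mathcal{N}|_{c\times T}$ defines a morphism $\varphi:C\to\PIC_T$. Since $\mathrm{End}(\ol J)=\ZZ$, the N\'eron--Severi group of $\ol T$ is generated by the theta class $\theta$. So $\varphi$ lands in the component $\PIC^{u\theta}_T$ for some integer $u$.

Sending $x\in\PIC_C^{g-1-d}$ to the divisor $\{y\in T:h^0(x\otimes y)>0\}$ is an isomorphism of torsors $\PIC_C^{g-1-d}\cong\PIC_T^\theta$, where $J$ is identified with $\PIC^0_T$ by its principal polarization up to sign. Taking $u$-th multiples, we may view $\varphi$ as a morphism to $\PIC_C^{u(g-1-d)}$.

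Over $\ol F$, the bundle $\mathcal{N}$ is the $s$-th power of a Poincar\'e bundle, up to a pullback from $\ol T$. By the autoduality of the Jacobian, $\varphi(c)-\varphi(c')=\varepsilon s(c-c')$ for a fixed sign $\varepsilon$. Thus the $F$-morphism $c\mapsto\varphi(c)-\varepsilon sc$ is constant. Its value is an $F$-point of $\PIC_C$ of degree $u(g-1-d)-\varepsilon s$, and this degree is divisible by $2g-2$ by Lemma \ref{lem: franchetta}.
\end{proof}

\appendix
\section{On generic abelian varieties}

Both lemmas below use the following standard observation. Suppose that the geometric $\ell$-adic monodromy group of a family of polarized abelian varieties is open in $\mathrm{Sp}_{2g}(\mathbb{Q}_\ell)$. An algebraic class on the geometric generic fiber is fixed by an open subgroup, and so by all of $\mathrm{Sp}_{2g}$. The invariants of $\mathrm{Sp}_{2g}$ in the exterior algebra of its standard representation are spanned by the powers of the symplectic form. Hence the generic fiber satisfies (G2).

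\begin{lem}\label{lem: moduli}
For every field $k$ and type $D$ there is a family of pairs, over a smooth $k$-variety $S$, whose generic fiber is generic of type $D$ over $k$ and whose image in the moduli space of polarized abelian varieties has dimension $g(g+1)/2$.
\end{lem}

\begin{proof}
Over the prime field, let $H$ be the moduli scheme of linearly rigidified abelian varieties of dimension $g$ with a polarization of degree $N^2$ \cite[Proposition 7.3]{MFK}. Let $H'\to H$ parametrize the line bundles, trivialized along the zero section, that induce the polarization. This is a torsor under the dual abelian scheme, so $H'$ is smooth over the moduli stack. Choose an elliptic curve $E$ over the prime field, ordinary if the characteristic is positive. The pair $(E^g,\boxtimes_i\OO(d_i[0]))$ gives a rational point $x$ of $H'$.

In characteristic zero, the deformation space of this polarized abelian variety is smooth of dimension $g(g+1)/2$. In positive characteristic we use Serre--Tate coordinates \cite[Theorem 2.1]{Kat}. Over an algebraic closure, the deformations of $E^g$ form a formal torus with coordinates $q_{ij}$, and the polarization lifts exactly where $q_{ij}^{d_j}=q_{ji}^{d_i}$ for all $i<j$. The reduction of this locus is given by $q_{ji}=q_{ij}^{d_j/d_i}$, so it is a formal torus of dimension $g(g+1)/2$. In either case $H'_{red}$ is smooth at $x$. Let $S$ be the base change to $k$ of a smooth connected neighborhood of $x$ in $H'_{red}$. Its image in moduli has the stated dimension, and its generic fiber $(B,L)$ satisfies (G1) with $R=\OO_{S,x}$. In positive characteristic $B$ is ordinary.

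Over the strict henselization of $R$, the kernel of the polarization is an extension of a finite \'etale group scheme by a connected one of multiplicative type. Both have constant geometric fibers, and the extension splits on each geometric fiber. So $G$ has the same exponent as $\prod_iE[d_i]$, which proves (G3).

By \cite[\S23]{Mum} there is an isogeny from $\ol B$ to a principally polarized $(B_1,\Theta)$ under which $\Theta$ pulls back to $L$. Conversely, $\ol B$ is a quotient of $B_1$ by a finite subgroup scheme. As $B_1$ is ordinary or of characteristic zero, this subgroup is defined over any algebraically closed field of definition of $B_1$, and then so are $\ol B$ and $\lambda$. The moduli point of $(B_1,\Theta)$ therefore has transcendence degree $g(g+1)/2$ over $k$, so it is the generic point of the moduli space of principally polarized abelian varieties. There the geometric monodromy is $\mathrm{Sp}_{2g}(\ZZ_\ell)$, because the moduli spaces with symplectic level structure are geometrically irreducible \cite[IV.5.10]{FC}. So $B_1$ satisfies (G2), and hence $B$ does.
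\end{proof}

For the last lemma, take a chain of $g$ elliptic curves over $k$, glued at rational points, with a marked rational point on the first component. Such a chain exists since every field has an elliptic curve with two rational points. The stack of stable pointed curves of genus $g$ is the quotient of a smooth $k$-variety by a general linear group, so the chain lifts to a $k$-point of this variety. Let $R$ be the local ring at that point. By the \textit{generic pointed curve} we mean the universal curve over $F=\mathrm{Frac}(R)$.

\begin{lem}\label{lem: jac}
Let $B$ be the Jacobian of the generic pointed curve and let $\Theta=W_{g-1}$. For each $n\geq 1$, the pair $(B,\OO(n\Theta))$ is generic of type $(n,\dots,n)$ over $k$.
\end{lem}

\begin{proof}
The closed fiber is of compact type, so the relative Jacobian over $R$ is a principally polarized abelian scheme. Its closed fiber is the product of the elliptic curves in the chain, with the product polarization. The total space is regular, so $\OO(\Theta)$ extends to it. On the closed fiber the extension induces the product polarization, and it is therefore an exterior product of bundles of degree one. This proves (G1). Condition (G2) holds since the geometric monodromy is $\mathrm{Sp}_{2g}(\ZZ_\ell)$ \cite[\S5]{DM}, and (G3) holds since $G=B[n]$.
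\end{proof}

\end{document}
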